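\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gar}{\mathbb{G}_{a(r)}}
\newcommand{\None}{\mathcal{N}_1}
\newcommand{\Uone}{\mathcal{U}_1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}
\title[Exponential Maps and Frobenius Kernels]{Exponential Maps and Frobenius Kernels\\ in Every Characteristic}
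\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. Suslin, Friedlander and Bendel identified the spectrum of the cohomology ring of the Frobenius kernel $G_{(r)}$ with the scheme of homomorphisms $\Gar\to G$. Existing descriptions of this scheme for $r\ge2$ rely on exponential maps, and so restrict $G$ or $p$.

We determine it, up to homeomorphism, for all $G$, $p$ and $r$: it is the variety of commuting $r$-tuples of elements of order dividing $p$ in $G$. The main step is that every homomorphism to $G$ from a finite subgroup scheme of $\Ga$ extends canonically to $\Ga$. The proof does not use the classification of root systems or of nilpotent orbits. It gives an exponential map on the restricted nullcone in every characteristic. We show that this map is a morphism, and that it takes commuting elements to commuting elements, exactly when $p$ is not a torsion prime for $G$.
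\end{abstract}

\maketitle

\section{Introduction}

\noindent\textit{Notation.} We fix a connected reductive group $G$ over an algebraically closed field $\Bbbk$ of characteristic $p>0$, with Lie algebra $\g$. No condition is placed on $p$. Put
$$\None=\{X\in\g\mid X^{[p]}=0\},\qquad \Uone=\{u\in G\mid u^p=1\}.$$
For an algebraic group $H$, we write $H_{(r)}$ for its $r$-th Frobenius kernel and $V_r(H)$ for the affine scheme $\Hom(\Gar,H)$. The centralizer $C_G(X)$ is scheme-theoretic. Varieties are reduced but may be reducible.

\subsection{} The support varieties of modules for $G_{(r)}$ lie in the spectrum of the cohomology ring $H^{\mathrm{ev}}(G_{(r)},\Bbbk)$. By a theorem of Suslin, Friedlander and Bendel \cite[Theorem 5.2]{SFB2}, this spectrum is homeomorphic to $V_r(G)$. For $r=1$ the answer is $\None$. For larger $r$ one still has to find the homomorphisms $\Gar\to G$.

For $GL_n$ they are the maps
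$$t\mapsto\exp(tX_0)\exp(t^pX_1)\cdots\exp(t^{p^{r-1}}X_{r-1}),$$
where the $X_i$ are commuting matrices with $X_i^p=0$. This was shown in \cite{SFB1}, along with the analogue for classical groups. McNinch \cite{M} treated exceptional groups for large $p$, and Sobaje treated all reductive groups in pretty good characteristic \cite{So1,So2}. The need for such exponentials led Sobaje to the Springer isomorphisms of \cite{So3} and the generalized exponential maps of \cite{So4}. Friedlander's support theory for rational modules \cite{F1}, and his recent work \cite{F2}, take a ``structure of exponential type'' as a hypothesis.

In bad characteristic there is no Springer isomorphism, and centralizers of nilpotent elements need not be smooth. There is also no Springer isomorphism for $PGL_2$ in characteristic $2$ \cite{So4}. As far as we know, $V_r(G)$ has not been described for $r\ge2$ at any torsion prime. We give a description that holds for all primes.

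\subsection{Statement of main results} Let $q$ be a power of $p$. A rational cocharacter $\lambda$ of $G$ determines a parabolic subgroup $P(\lambda)$ with unipotent radical $U(\lambda)$. Call a homomorphism $\psi:\Ga\to G$ \textit{$q$-short} if, for some $\lambda$, it takes values in $U(\lambda)$ and its root coordinates $\psi_\beta\in\Bbbk[t]$ satisfy
$$\deg\psi_\beta\le\langle\beta,\lambda\rangle<q\qquad\text{for every root $\beta$ of $U(\lambda)$.}$$

\begin{thmA}
Let $A$ be a finite subgroup scheme of $\Ga$, of order $q$. Every homomorphism $A\to G$ extends to a homomorphism $\Ga\to G$, and exactly one of its extensions is $q$-short. The $q$-short homomorphisms form an affine variety $\mathcal S_q$, and restriction $\mathcal S_q\to\Hom(A,G)$ is a finite, bijective, $G$-equivariant morphism.
\end{thmA}

The possible $A$ are the products $\Gar\times(\mathbb Z/p)^s$. Taking $A=\mathbb G_{a(1)}$ attaches to each $X\in\None$ a one-parameter subgroup $t\mapsto\exp(tX)$. Taking also $A=\mathbb Z/p$ shows that
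$$\exp:\None\longrightarrow\Uone$$
is a $G$-equivariant homeomorphism. Now define
\begin{align*}
\mathcal C_r(G)&=\{(u_0,\dots,u_{r-1})\in\Uone^{\,r}\mid u_iu_j=u_ju_i\text{ for all }i,j\},\\
\mathcal X_r(G)&=\{(X_0,\dots,X_{r-1})\in\None^{\,r}\mid X_j\in\Lie\big(C_G(X_i)_{\red}\big)\text{ for all }i,j\}.
\end{align*}
The following is our main theorem.

\begin{thmB}
For every $r\ge1$ the set $\mathcal X_r(G)$ is closed in $\g^r$, and the maps
$$(X_i)\mapsto(\exp X_i),\qquad (X_i)\mapsto\Big(t\mapsto\prod_{i=0}^{r-1}\exp(t^{p^i}X_i)\Big)$$
are $G$-equivariant homeomorphisms from $\mathcal X_r(G)$ onto $\mathcal C_r(G)$ and onto $V_r(G)$. Consequently
$$\operatorname{Spec}H^{\mathrm{ev}}(G_{(r)},\Bbbk)\ \text{ is homeomorphic to }\ \mathcal C_r(G).$$
If $Q$ is a parabolic subgroup of $G$, or the unipotent radical of one, then $\operatorname{Spec}H^{\mathrm{ev}}(Q_{(r)},\Bbbk)$ is homeomorphic to $\mathcal C_r(G)\cap Q^r$.
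\end{thmB}

\subsection{Other results and relation to previous work}

\subsubsection{Torsion primes} Recall from \cite{St} that $p$ is a \textit{torsion prime} for $G$ if it divides the order of the fundamental group of $[G,G]$, or if $G$ has a simple factor in the following list: $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) or $G_2$ with $p=2$; $F_4$, $E_6$ or $E_7$ with $p\le3$; $E_8$ with $p\le5$.

\begin{thmC}
The following are equivalent.
\begin{itemize}
\item[(a)] $p$ is not a torsion prime for $G$.
\item[(b)] $\exp:\None\to\Uone$ is a morphism of varieties.
\item[(c)] If $X,Y\in\None$ commute, then so do $\exp X$ and $\exp Y$.
\item[(d)] Any two commuting elements of $\None$ are the derivatives of two commuting homomorphisms $\Ga\to G$.
\end{itemize}
\end{thmC}

Thus $\mathcal X_r(G)$, for $r\ge2$, is the usual commuting variety of $\None$ exactly at the non-torsion primes. At a torsion prime the failure of (d) rules out any structure of exponential type whose one-parameter subgroups are tangent to the given elements. Torsion primes play a similar role in the work of Levy, McNinch and Testerman on nil subalgebras \cite{LMT}.

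Theorem C also shows why the case $r\ge2$ does not follow from the case $r=1$. The usual induction divides a homomorphism $\rho:\Gar\to G$ by $\exp(tX)$, where $X$ is the derivative of $\rho$. It needs $C_G(X)$ to centralize $\exp(tX)$ as a group scheme, and at a torsion prime this is false for some $X$.

\subsubsection{Cohomology} The space $\operatorname{Spec}H^{\mathrm{ev}}(G_{(r)},\Bbbk)$ depends only on the isogeny class of $G$, even for non-central isogenies (Corollary \ref{isogeny}). Its dimension is $mr+O(1)$, where $m$ is read off from the $p$-ranks of the finite Chevalley groups (Corollary \ref{krull}). For $G_2$ in characteristic $2$ we get $3r+O(1)$, while the commuting variety of $\None$ has dimension at least $4r$.

\subsubsection{Saturation} For $A=\mathbb Z/p$, Theorem A concerns Serre's saturation problem \cite{Ser}. In good characteristic Testerman \cite{T} placed elements of order $p$ in subgroups of type $A_1$, and Seitz \cite{Sei} found a canonical one-parameter subgroup through each. Overgroups of type $A_1$ in bad characteristic were studied case by case in \cite{PST}. In separably good characteristic our $\exp$ is the restriction to $\None$ of Sobaje's Springer isomorphism (Section \ref{nontorsion}). We say nothing about elements of order greater than $p$.

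\subsubsection{The method} We attach to $A\to G$ an optimal cocharacter, following Kempf \cite{K} and Hesselink \cite{H}, and pass to its leading term, following Kirwan \cite{Ki} and Ness \cite{N}. The central result is Theorem \ref{height}: every root takes a value less than $|A|$ on this cocharacter. For $A=\mathbb Z/p$ in good characteristic this is a form of Testerman's order formula \cite{T}. We prove it by a Birkhoff factorization in the loop group of $G$. The extension is then obtained by interpolation. This is close in spirit to Serre's exponential on unipotent radicals of class less than $p$ \cite[\S5]{Sei}.

\section{Preliminaries}

\subsection{Subgroup schemes of $\Ga$}
A finite subgroup scheme $A\le\Ga$ of order $q$ is the kernel of a monic additive polynomial $s(t)$ of degree $q$. We identify an element of $\Bbbk[A]=\Bbbk[t]/(s)$ with its representative of degree less than $q$. This defines its degree, with $\deg0=-\infty$, and $\deg(ff')\le\deg f+\deg f'$.

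We write $\alpha_q$ for the kernel of $t^q$, so that $\alpha_{p^r}=\Gar$. Homomorphisms $\alpha_p\to G$ correspond to elements of $\None$ by differentiation.

\subsection{Cocharacters}\label{cochar}
From now on, \textit{cocharacter} means an element of $Y(T)=X_*(T)\otimes\mathbb Q$ for some maximal torus $T$. In expressions such as $\lambda(b)$ or $b^m$ with $m\in\mathbb Q$, a suitable root of $b$ is chosen once and used throughout. Fix a conjugation-invariant norm on cocharacters, given on each $Y(T)$ by a positive definite rational form $(\,,\,)$. The \textit{height} $\hgt(\lambda)$ is the largest value of a root on $\lambda$, or $0$ if $G$ is a torus.

A function $f\in\Bbbk[G]$ has \textit{$\lambda$-weight} $m$ if $f(\lambda(b)g\lambda(b)^{-1})=b^mf(g)$. We define $T$-weights in the same way. These weights grade the Hopf algebra $\Bbbk[G]$. We write $\g(\lambda;m)$ for the weight spaces in $\g$.

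We use the following standard facts; see \cite[\S2.1]{CGP} and \cite{K}. The sum of the weight spaces of $\Bbbk[G]$ of $\lambda$-weight at most $m$ is stable under conjugation by $P(\lambda)$. The subscheme $U(\lambda)$ is cut out by the functions of negative weight, together with the functions $f-f(1)$ for $f$ of weight $0$. Given $\lambda$ and $\mu$, some $P(\lambda)$-conjugate of $\lambda$ and some $P(\mu)$-conjugate of $\mu$ lie in a common $Y(T)$.

For $\lambda\in Y(T)$, let $\Phi(\lambda)$ be the set of roots $\beta$ with $\langle\beta,\lambda\rangle>0$, listed so that $\langle\beta,\lambda\rangle$ is non-decreasing. Let $x_\beta:\Ga\to G$ be the root homomorphisms. A point $u$ of $U(\lambda)$ is uniquely a product $\prod_{\beta\in\Phi(\lambda)}x_\beta(u_\beta)$. The \textit{root coordinate} $u\mapsto u_\beta$ has $T$-weight $\beta$.

\subsection{Loop groups}
We need three known facts. For the last two see \cite[\S2.1, \S2.3]{Z}.
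\begin{itemize}
\item[(L1)] Every $G$-torsor on $\mathbb A^1_\Bbbk$ is trivial. Indeed, it is generically trivial by \cite[8.6]{BS}, so it reduces to a Borel subgroup, and torsors on $\mathbb A^1$ under split solvable groups are trivial.
\item[(L2)] The orbits of $G(\Bbbk[[t^{-1}]])$ on the affine Grassmannian
$$\mathrm{Gr}=G(\Bbbk((t^{-1})))/G(\Bbbk[[t^{-1}]])$$
are the varieties $\mathrm{Gr}_\mu$ through the points $\mu(t)$, for integral cocharacters $\mu$. There is a morphism $\mathrm{Gr}_\mu\to G/P(\mu)$ sending $h(t)\mu(t)$ to $h(\infty)P(\mu)$.
\item[(L3)] For a $\Bbbk$-algebra $R$, consider the products $\gamma^+n$ with $\gamma^+\in G(R[t])$, $n\in G(R[[t^{-1}]])$ and $n(\infty)=1$. The factors are determined by the product, and these products form an open subfunctor of $R\mapsto G(R((t^{-1})))$, the \textit{big cell}.
\end{itemize}

For \'etale $A$ the next lemma is a case of the Borel--Tits theorem. For infinitesimal $A$ it is known from the theory of support varieties. The following proof covers all $A$.

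\begin{lemma}\label{borel}
Let $A\le\Ga$ be finite. Every homomorphism $\rho:A\to G$ factors through the unipotent radical of a Borel subgroup.
\end{lemma}

\begin{proof}
The $G$-torsor $(\Ga\times G)/A$ on $\Ga/A\cong\mathbb A^1$ is trivial by (L1). So there is $g\in G(\Bbbk[t])$ with $g(t+c)=\rho(c)g(t)$ for all points $c$ of $A$.

Let $\mathrm{Gr}_\mu$ contain the class $[g]$. The group $G\times\Ga$ acts on $\mathrm{Gr}$ by left multiplication and by $t\mapsto t+c$. The second factor fixes the point $\mu(t)$ and does not change values at $\infty$. Hence $G\times\Ga$ preserves $\mathrm{Gr}_\mu$, and the morphism in (L2) is equivariant when $\Ga$ acts trivially on $G/P(\mu)$. The subgroup scheme $\{(\rho(c)^{-1},c)\mid c\in A\}$ fixes $[g]$. Therefore $\rho$ factors through a conjugate $P$ of $P(\mu)$.

If $P\ne G$, apply induction to the reductive quotient of $P$. If $P=G$, then $\mu$ is central. The image of $g$ in the adjoint group is then regular at $\infty$, hence constant. So $\rho$ is central, and it is trivial because $A$ is unipotent.
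\end{proof}

\section{Optimal Cocharacters and Their Heights}

\subsection{Bounding cocharacters}
In this subsection $A$ is either $\Ga$ or a finite subgroup scheme of it.

\begin{defn}
A cocharacter $\lambda$ \emph{bounds} a homomorphism $\rho:A\to G$ if $\deg\rho^*f\le m$ for every $m$ and every $f\in\Bbbk[G]$ of $\lambda$-weight $m$.
\end{defn}

It is enough to check this on a set of algebra generators that are weight vectors.

\begin{lemma}\label{bounds}
Let $\rho:A\to G$ be a homomorphism.
\begin{itemize}
\item[(a)] If $\lambda$ bounds $\rho$, then so does every $P(\lambda)$-conjugate of $\lambda$, and $\rho$ factors through $U(\lambda)$.
\item[(b)] Let $\lambda,\mu\in Y(T)$, and suppose that $\rho$ factors through $U(\lambda)$, with root coordinates $\rho_\beta$. Then $\mu$ bounds $\rho$ if and only if $\deg\rho_\beta\le\langle\beta,\mu\rangle$ for all $\beta\in\Phi(\lambda)$.
\item[(c)] Some cocharacter bounds $\rho$.
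\item[(d)] If $A=\alpha_p$ and $\rho$ corresponds to $X\in\None$, then $\lambda$ bounds $\rho$ if and only if $X\in\bigoplus_{m\ge1}\g(\lambda;m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Section \ref{cochar}, since functions of weight $0$ pull back to constants. For (b), the map $\Bbbk[G]\to\Bbbk[U(\lambda)]$ is a $T$-equivariant surjection, and the root coordinates generate its target.

For (c), $\rho$ factors through $U(\lambda)$ for some $\lambda$. This is Lemma \ref{borel} if $A$ is finite, and it is standard if $A=\Ga$. By (b), a large multiple of $\lambda$ bounds $\rho$.

For (d), we have $\rho^*f=\sum_{j<p}X^j(f)\,t^j/j!$, where $X^j$ is computed in the algebra of distributions. If the weights of $X$ are at least $1$, then those of $X^j$ are at least $j$, so $\lambda$ bounds $\rho$. The term $j=1$ gives the converse.
\end{proof}

So a homomorphism $\Ga\to G$ is $q$-short exactly when it is bounded by a cocharacter of height less than $q$. Note also that if $\lambda$ bounds $\rho$ and $F:G\to G'$ is a homomorphism, then $F\circ\lambda$ bounds $F\circ\rho$.

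\subsection{Optimal cocharacters}
For the rest of Section 3, $A$ is finite of order $q$. A cocharacter is \textit{optimal} for $\rho:A\to G$ if it has least norm among those that bound $\rho$. Fix a finite-dimensional conjugation-stable subspace $E\subseteq\Bbbk[G]$ that generates the algebra.

\begin{lemma}\label{kempf}
An optimal cocharacter $\lambda$ exists, and $P(\lambda)$ does not depend on its choice. If $g\in G(\Bbbk)$, and $g\rho g^{-1}$ is bounded by the same cocharacters as $\rho$, then $g\in P(\lambda)$. In particular this holds if $g$ centralizes $\rho$.
\end{lemma}

\begin{proof}
For a maximal torus $T$ and a weight $\chi$ of $E$, let $d_\chi$ be the largest degree of $\rho^*f$ for $f\in E_\chi$. Then $\lambda\in Y(T)$ bounds $\rho$ if and only if $\langle\chi,\lambda\rangle\ge d_\chi$ for all $\chi$. Since $d_\chi\in\{-\infty,0,\dots,q-1\}$, only finitely many such systems of inequalities occur, up to conjugacy. A non-empty rational polyhedron has a unique point of least norm, and that point is rational. With Lemma \ref{bounds}(c), this gives existence.

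Two optimal cocharacters can be moved into a common $Y(T)$ by conjugating each under its own parabolic subgroup. They remain optimal by Lemma \ref{bounds}(a), so they become equal. This proves that $P(\lambda)$ is unique. An element $g$ as in the statement therefore normalizes $P(\lambda)$, and so lies in it.
\end{proof}

\subsection{The leading term}
Call $\psi:\alpha_q\to G$ \textit{$\lambda$-homogeneous} if $\lambda(b)\psi(c)\lambda(b)^{-1}=\psi(bc)$.

\begin{lemma}\label{graded}
If $\lambda$ is optimal for $\rho:A\to G$, then it is optimal for some $\lambda$-homogeneous homomorphism $\psi:\alpha_q\to G$.
\end{lemma}

\begin{proof}
The degree filtration on $\Bbbk[A]$ has associated graded Hopf algebra $\Bbbk[\alpha_q]$, and $\rho^*$ is a filtered map. Its associated graded map defines a $\lambda$-homogeneous homomorphism $\psi$, bounded by $\lambda$. Explicitly, if $f$ has $\lambda$-weight $m$, then $\psi^*f$ is the term of degree $m$ in $\rho^*f$.

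Let $\mu$ be optimal for $\psi$. The substitution $c\mapsto bc$ preserves degrees, so Lemma \ref{kempf} puts the image of $\lambda$ inside $P(\mu)$. After conjugating $\mu$ under $P(\mu)$, we may assume that $\lambda,\mu\in Y(T)$. For $f\in E_\chi$, either $\deg\rho^*f<\langle\chi,\lambda\rangle$, or
$$\deg\rho^*f=\langle\chi,\lambda\rangle=\deg\psi^*f\le\langle\chi,\mu\rangle.$$
Hence $(1-\epsilon)\lambda+\epsilon\mu$ bounds $\rho$ for small rational $\epsilon>0$. The optimality of $\lambda$ gives $|\lambda|\le(1-\epsilon)|\lambda|+\epsilon|\mu|$, so $|\lambda|\le|\mu|$.
\end{proof}

\begin{lemma}\label{solution}
Let $\psi:\alpha_q\to U(\lambda)$ be a $\lambda$-homogeneous homomorphism. There is $g\in U(\lambda)(\Bbbk[t])$ such that
$$g(t+c)=\psi(c)g(t)\quad(c\in\alpha_q),\qquad \lambda(b)g(t)\lambda(b)^{-1}=g(bt).$$
\end{lemma}

\begin{proof}
Our ordering of $\Phi(\lambda)$ gives a central series of $U(\lambda)$ whose factors are root groups. We construct $g$ in the successive quotients. Suppose that the root group of $\beta$ is central in the current quotient, and that $g$ has been found modulo it. Lift $g$ by giving it $\beta$-coordinate zero. Then
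$$g(t+c)^{-1}\psi(c)g(t)=x_\beta(w(c,t)),$$
where $w$ is a $1$-cocycle of $\alpha_q$ with values in $\Bbbk[t]$, homogeneous of degree $\langle\beta,\lambda\rangle$. The $\alpha_q$-module $\Bbbk[t]$ is injective. So $w(c,t)=y(t+c)-y(t)$ for some polynomial $y$, which we may take to be homogeneous of the same degree. Replace $g$ by $g\,x_\beta(y)$.
\end{proof}

\subsection{The height bound}

\begin{theorem}\label{height}
If $A\le\Ga$ has order $q$ and $\lambda$ is optimal for a homomorphism $A\to G$, then $\hgt(\lambda)<q$.
\end{theorem}

\begin{proof}
By Lemma \ref{graded}, we may assume that the homomorphism is a $\lambda$-homogeneous $\psi:\alpha_q\to G$. Let $\lambda\in Y(T)$, and suppose that some root $\theta$ has $e=\langle\theta,\lambda\rangle\ge q$. We will find a non-trivial element of $U(-\lambda)(\Bbbk)$ that centralizes $\psi$. Since $U(-\lambda)\cap P(\lambda)=1$, this contradicts Lemma \ref{kempf}.

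\medskip
\noindent\textit{Step 1: factoring a loop.} With $g$ as in Lemma \ref{solution}, put
$$\gamma(z,t)=g(t)\,x_{-\theta}(zt^{-q})\,g(t)^{-1}\in G(\Bbbk[z,t,t^{-1}]).$$
For $c\in\alpha_q$ we have $(t+c)^q=t^q$, and therefore
$$\gamma(z,t+c)=\psi(c)\gamma(z,t)\psi(c)^{-1}.$$
Let $D\subseteq\mathbb A^1$ be the open set of those $z$ for which $\gamma$ lies in the big cell. It contains $0$, because $\gamma(0,t)=1$. Over $R=\Bbbk[D]$, write $\gamma=\gamma^+n$ as in (L3). Since $n=(\gamma^+)^{-1}\gamma$, in fact $n\in G(R[t^{-1}])$. Substituting in the last display, and omitting $z$, gives
$$n(t+c)\,\psi(c)\,n(t)^{-1}=\gamma^+(t+c)^{-1}\,\psi(c)\,\gamma^+(t).$$
The left side is regular at $t=\infty$ and the right side is polynomial in $t$. So both are independent of $t$, and they equal the value $\psi(c)$ of the left side at $\infty$.

Put $\pi=t^{-1}$, and regard $n$ as a morphism $(z,\pi)\mapsto n(z,\pi)$ from $D\times\mathbb A^1$ to $G$. We have shown that
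\begin{equation}\label{twisted}
n\Big(z,\frac{\pi}{1+c\pi}\Big)=\psi(c)\,n(z,\pi)\,\psi(c)^{-1}\qquad(c\in\alpha_q).
\end{equation}
Also $n(z,0)=n(0,\pi)=1$. But $n$ is not identically $1$. If it were, then $x_{-\theta}(zt^{-q})=g^{-1}\gamma^+g$ would be polynomial in $t$.

\medskip
\noindent\textit{Step 2: $n$ takes values in $U(-\lambda)$.} The homogeneity of $g$ gives
$$\lambda(b)\gamma(z,t)\lambda(b)^{-1}=\gamma(b^{q-e}z,bt).$$
Conjugation by $\lambda(b)$ and rescaling of $t$ preserve both factors of the big cell. Hence $D$ is stable under $z\mapsto b^{q-e}z$, and by uniqueness of the factorization
$$\lambda(b)\,n(z,\pi)\,\lambda(b)^{-1}=n(b^{q-e}z,\,b^{-1}\pi).$$
Let $b\to\infty$. Because $e\ge q$, the argument on the right tends to $(z,0)$ or to $(0,0)$, so the right side tends to $1$. Thus $n(z,\pi)\in U(-\lambda)$.

\medskip
\noindent\textit{Step 3: rescaling at a pole.} Write the root coordinates of $n$ as $\sum_jn_{\beta,j}(z)\pi^j$, for $\beta\in\Phi(-\lambda)$. The rational functions $n_{\beta,j}$ vanish at $z=0$ and are not all zero. So one of them has a pole at some point of $\mathbb P^1$. Extend the valuation $v$ of that point to an algebraic closure $\Omega$ of $\Bbbk(z)$. Its residue field is $\Bbbk$. Put
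$$\delta=\max_{n_{\beta,j}\ne0}\ \frac{v(n_{\beta,j})}{\langle\beta,\lambda\rangle}.$$
The denominators are negative and some numerator is negative, so $\delta>0$. Choose $\epsilon\in\Omega$ with $v(\epsilon)=\delta$, and put
$$n'(\pi)=\lambda(\epsilon)^{-1}\,n(z,\pi)\,\lambda(\epsilon).$$
The coefficients of the root coordinates of $n'$ are the elements $\epsilon^{-\langle\beta,\lambda\rangle}n_{\beta,j}$. By the choice of $\delta$, all are integral and at least one is a unit. Hence $n'$ has a reduction $\bar n\in U(-\lambda)(\Bbbk[\pi])$, and $\bar n\ne1$.

Conjugate \eqref{twisted} by $\lambda(\epsilon)^{-1}$, which turns $\psi(c)$ into $\psi(\epsilon^{-1}c)$. Then substitute $\epsilon c$ for $c$, which is an automorphism of $\alpha_q$ over $\Omega$. The result is
$$n'\Big(\frac{\pi}{1+\epsilon c\pi}\Big)=\psi(c)\,n'(\pi)\,\psi(c)^{-1}.$$
Both sides are integral, and $\epsilon$ reduces to $0$. So $\bar n(\pi)=\psi(c)\bar n(\pi)\psi(c)^{-1}$. Any $\pi_0\in\Bbbk$ with $\bar n(\pi_0)\ne1$ gives the required element.
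\end{proof}

\section{Extending Homomorphisms to $\Ga$}

\subsection{Interpolation}

\begin{prop}\label{extension}
Let $A\le\Ga$ have order $q$. Every homomorphism $\rho:A\to G$ has a unique $q$-short extension $\tilde\rho:\Ga\to G$. Moreover:
\begin{itemize}
\item[(a)] $\rho$ and $\tilde\rho$ are bounded by the same cocharacters.
\item[(b)] $\rho$ and $\tilde\rho$ have the same centralizer in $G(\Bbbk)$.
\item[(c)] If $\rho$ factors through a parabolic subgroup, or through its unipotent radical, then so does $\tilde\rho$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{height}, $\rho$ is bounded by some $\lambda\in Y(T)$ of height less than $q$. Regard its root coordinates $\rho_\beta$ as polynomials, of degree at most $\langle\beta,\lambda\rangle$, and put
$$\tilde\rho(t)=\prod_{\beta\in\Phi(\lambda)}x_\beta(\rho_\beta(t)).$$
Multiplication in $U(\lambda)$ is $T$-equivariant. So the $\beta$-coordinate of $\tilde\rho(t)\tilde\rho(t')$ is a polynomial in $t,t'$ of total degree at most $\langle\beta,\lambda\rangle<q$. It agrees with $\rho_\beta(t+t')$ on $A\times A$, and the monomials of total degree less than $q$ are linearly independent on $A\times A$. Hence the two polynomials are equal, and $\tilde\rho$ is a $q$-short homomorphism.

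This $\tilde\rho$ is the only extension of $\rho$ bounded by $\lambda$, because a polynomial of degree less than $q$ is determined by its restriction to $A$. In particular it does not change when we alter $T$ or conjugate $\lambda$ under $P(\lambda)$.

Let $\mu$ be any cocharacter. By Lemma \ref{bounds}(a) we may assume that $\lambda,\mu\in Y(T)$. The root coordinates of $\rho$ and $\tilde\rho$ have the same degrees, so Lemma \ref{bounds}(b) gives (a). The intersections of $U(\lambda)$ with $P(\mu)$ and with $U(\mu)$ are defined by the vanishing of root coordinates, which gives (c).

Suppose that another extension is bounded by $\mu$, where $\hgt(\mu)<q$. Then $\mu$ bounds $\rho$, hence also $\tilde\rho$ by (a). As above, only one extension is bounded by $\mu$, so the two agree. This proves uniqueness. Part (b) follows, since conjugation preserves $q$-shortness.
\end{proof}

\begin{example}
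For $GL_n$ the matrix entries have $\lambda$-weights at most $\hgt(\lambda)$. So $\tilde\rho$ is obtained by representing each entry of $\rho$ by a polynomial of degree less than $q$. For $A=\alpha_p$ this is the truncated exponential.
\end{example}

\subsection{The variety of short homomorphisms}

\begin{proof}[Proof of Theorem A]
Only the last sentence remains to be proved. Fix an embedding $G\le GL_N$ and a Borel subgroup $B\supseteq T$. The $\lambda$-weights of the matrix entries are bounded in terms of $\hgt(\lambda)$. So there is an integer $d$ such that $\mathcal S_q$ lies in the affine scheme $\mathcal H$ of homomorphisms $\Ga\to G$ with entries of degree at most $d$.

Let $\lambda\in Y(T)$ be dominant, of height less than $q$. Consider the affine space of tuples of polynomials $(\rho_\beta)_{\beta\in\Phi(\lambda)}$ with $\deg\rho_\beta\le\langle\beta,\lambda\rangle$. The first paragraph of the preceding proof works over any $\Bbbk$-algebra. It shows that being a homomorphism on $A$ and being a homomorphism on $\Ga$ define the same closed subscheme $Z_\lambda$ of this space. Thus $Z_\lambda$ is a closed $B$-stable subscheme both of $\mathcal H$ and of $\Hom(A,G)$.

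The scheme $Z_\lambda$ depends only on $\Phi(\lambda)$ and on the integer parts of the numbers $\langle\beta,\lambda\rangle$. So only finitely many $Z_\lambda$ occur. Let $Z$ be the disjoint union of the corresponding varieties $(G\times^BZ_\lambda)_{\red}$. Since $G/B$ is projective, the maps $Z\to\mathcal H$ and $Z\to\Hom(A,G)$ are proper.

The image of the first map is $\mathcal S_q$, which is therefore closed in $\mathcal H$. The second map factors through the surjection $Z\to\mathcal S_q$. Hence $\mathcal S_q\to\Hom(A,G)$ is proper. It is affine, so it is finite, and it is bijective by Proposition \ref{extension}.
\end{proof}

\subsection{The exponential map}
For $X\in\None$, let $\psi_X$ be the $p$-short homomorphism with derivative $X$, and define $\exp X=\psi_X(1)$. By uniqueness $\psi_{bX}(t)=\psi_X(bt)$, so $\psi_X(t)=\exp(tX)$.

Theorem A, for $\alpha_p$ and for $\mathbb Z/p$, gives finite bijective morphisms $\None\leftarrow\mathcal S_p\rightarrow\Uone$. So $\exp$ is an equivariant homeomorphism. By Proposition \ref{extension}(b), for $g\in G(\Bbbk)$,
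\begin{equation}\label{central}
\Ad(g)X=X\iff g\text{ centralizes }\psi_X\iff g\text{ centralizes }\exp X.
\end{equation}

\begin{lemma}\label{commute}
For $X,Y\in\None$ the following are equivalent:
\begin{itemize}
\item[(a)] the images of $\psi_X$ and $\psi_Y$ commute;
\item[(b)] $\exp X$ and $\exp Y$ commute;
\item[(c)] $Y\in\Lie(C_G(X)_{\red})$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). If (b) holds, then by \eqref{central} each $\psi_Y(t)$ commutes with $\exp X$. A second use of \eqref{central} gives (a).

If (a) holds, then $\psi_Y$ maps the reduced group $\Ga$ into $C_G(X)$, which gives (c). Conversely, the smooth group $C_G(X)_{\red}$ centralizes $\exp X$ by \eqref{central}, so $\Ad(\exp X)$ fixes its Lie algebra. Thus (c) gives $\Ad(\exp X)Y=Y$, and (b) follows from \eqref{central}.
\end{proof}

We can now describe all additive one-parameter subgroups of $G$.

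\begin{prop}\label{factor}
Every homomorphism $\psi:\Ga\to G$ is a finite product
$$\psi(t)=\exp(tX_0)\exp(t^pX_1)\exp(t^{p^2}X_2)\cdots$$
with $X_i\in\None$, where the images of the $\psi_{X_i}$ commute. In any such expression, $X_0,\dots,X_{r-1}$ are determined by the restriction of $\psi$ to $\Gar$. If $\psi$ is $p^r$-short, then $X_i=0$ for $i\ge r$.
\end{prop}

\begin{proof}
By Lemma \ref{bounds}(c), $\psi$ is bounded by some $\lambda$, of height less than $p^r$ say. We construct the factorization, with at most $r$ factors, by induction on $r$. If $r=0$, the root coordinates of $\psi$ are constant and $\psi$ is trivial.

Let $r\ge1$, and let $X_0$ be the derivative of $\psi$. The group $\psi(\Bbbk)$ fixes $X_0$, so it centralizes $\psi_{X_0}$. Therefore $t\mapsto\psi_{X_0}(t)^{-1}\psi(t)$ is a homomorphism. It is trivial on $\alpha_p$, so it has the form $\psi'(t^p)$.

By Proposition \ref{extension}(a), $\lambda$ bounds $\psi_{X_0}$. The comultiplication and antipode of $\Bbbk[G]$ respect weights, so $\lambda$ bounds $\psi'(t^p)$. Thus $\lambda/p$ bounds $\psi'$, and we may apply induction to $\psi'$. By \eqref{central}, an element of $G(\Bbbk)$ centralizing $\psi'$ centralizes each factor produced by this construction. So these factors commute with $\psi_{X_0}$.

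Finally, suppose that two such products agree on $\Gar$. They have the same derivative $X_0$. After cancelling $\exp(tX_0)$ and replacing $t^p$ by $t$, they agree on $\mathbb G_{a(r-1)}$. Induction gives the second statement.
\end{proof}

\section{The Spectrum of the Cohomology Ring}

\subsection{Proof of Theorem B}
Let $\mathcal E_r\subseteq(\mathcal S_p)^r$ be the closed subvariety of tuples $(\psi_0,\dots,\psi_{r-1})$ whose images commute. By Theorem A, differentiation and evaluation at $1$ give finite injective morphisms from $\mathcal E_r$ to $\None^{\,r}$ and to $\Uone^{\,r}$. By Lemma \ref{commute} their images are $\mathcal X_r(G)$ and $\mathcal C_r(G)$. So $\mathcal X_r(G)$ is closed, and both are homeomorphic to $\mathcal E_r$.

Now consider the $G$-equivariant morphism
$$\Pi:\mathcal E_r\to V_r(G),\qquad(\psi_i)\mapsto\Big(t\mapsto\prod_i\psi_i(t^{p^i})\Big).$$
It is injective by Proposition \ref{factor}. Any $\rho:\Gar\to G$ has a $p^r$-short extension by Theorem A, and Proposition \ref{factor} writes this extension as a product of $r$ factors. So $\Pi$ is surjective.

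Let $\Gm$ act on $V_r(G)$ by $\rho(t)\mapsto\rho(bt)$, and on $\mathcal E_r$ by $\psi_i(t)\mapsto\psi_i(b^{p^i}t)$. Both coordinate rings become non-negatively graded, with $\Bbbk$ in degree $0$, and $\Pi$ is equivariant. The only point over the trivial homomorphism is the trivial tuple. By the graded Nakayama lemma $\Pi$ is finite, hence a homeomorphism. The statement on cohomology now follows from \cite[Theorem 5.2]{SFB2}.

Let $Q$ be a parabolic subgroup or its unipotent radical. By Proposition \ref{extension}(c), a $p$-short homomorphism lies in $Q$ if and only if its derivative lies in $\Lie(Q)$, and if and only if its value at $1$ lies in $Q$. If $\rho\in V_r(Q)$, then $\tilde\rho$ lies in $Q$. The construction in Proposition \ref{factor} then shows that all its factors lie in $Q$. So our homeomorphism matches $V_r(Q)$ with $\mathcal C_r(G)\cap Q^r$. Applying \cite[Theorem 5.2]{SFB2} to $Q_{(r)}$ completes the proof. \qed

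\subsection{Consequences}

\begin{cor}\label{isogeny}
If $G\to G'$ is an isogeny of connected reductive groups, then $H^{\mathrm{ev}}(G_{(r)},\Bbbk)$ and $H^{\mathrm{ev}}(G'_{(r)},\Bbbk)$ have homeomorphic spectra for all $r$. In particular this holds for $\mathrm{Spin}_{2n+1}$ and $Sp_{2n}$ in characteristic $2$.
\end{cor}

\begin{proof}
The kernel of $G(\Bbbk)\to G'(\Bbbk)$ is central, of order prime to $p$. So each element of order dividing $p$ has a unique lift of the same kind. If two such elements commute, the commutator of their lifts lies in the kernel and has order dividing $p$, so it is trivial. The finite morphism $\mathcal C_r(G)\to\mathcal C_r(G')$ is therefore bijective.
\end{proof}

Give $G$ its split $\mathbb F_p$-structure. Let $m_n$ be the largest rank of an elementary abelian $p$-subgroup of $G(\mathbb F_{p^n})$, and put $m=\limsup m_n/n$.

\begin{cor}\label{krull}
There is a constant $C$, depending only on $G$, such that the Krull dimension of $H^{\mathrm{ev}}(G_{(r)},\Bbbk)$ lies between $mr$ and $mr+C$ for all $r$.
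\end{cor}

\begin{proof}
By Theorem B the Krull dimension is $\dim\mathcal C_r(G)$. By the Lang--Weil estimates this is $\limsup\frac1n\log_pc_n$, where $c_n=|\mathcal C_r(G)(\mathbb F_{p^n})|$. Clearly $c_n\ge p^{rm_n}$.

Embed $G$ in $GL_N$ over $\mathbb F_p$. Any tuple in $\mathcal C_r(G)(\mathbb F_{p^n})$ lies in the linear span of at most $N^2$ of its members. The elements of $\Uone(\mathbb F_{p^n})$ in that span commute with one another, so there are at most $p^{m_n}$ of them. Hence
$$c_n\le2^r\,|G(\mathbb F_{p^n})|^{N^2}\,p^{rm_n},$$
and we may take $C=N^2\dim G$.
\end{proof}

\begin{example}
The numbers $m_n$ are listed in \cite[Table 3.3.1]{GLS}. For $E_8$ one has $m=36$ for every $p$, and for $G_2$ with $p=2$ one has $m=3$.

In the second case let $\alpha$ and $\beta$ be the short and long simple roots. The root vectors for $\alpha$, $\alpha+\beta$, $3\alpha+\beta$ and $3\alpha+2\beta$ commute in characteristic $2$, and their span lies in $\None$. So the variety of commuting $r$-tuples in $\None$ has dimension at least $4r$. For large $r$ it is therefore not homeomorphic to $V_r(G)$.
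\end{example}

\section{The Role of the Torsion Primes}

In this section we prove Theorem C. Here we do use the classification of root systems.

\subsection{When $p$ is not a torsion prime}\label{nontorsion}

\begin{lemma}\label{unique}
Let $\phi:\None\to G$ be a $G$-equivariant morphism such that, for every $X$, the map $t\mapsto\phi(tX)$ is a homomorphism with derivative $X$. Then $\phi=\exp$.
\end{lemma}

\begin{proof}
Let $\lambda$ be optimal for $X$, and put $\mathfrak v=\bigoplus_{m\ge1}\g(\lambda;m)$. Then $X\in\mathfrak v$ and $\hgt(\lambda)<p$. If $f\in\Bbbk[G]$ has $\lambda$-weight $m$, then on $\None\cap\mathfrak v$ the function $f\circ\phi$ is the restriction of a polynomial on $\mathfrak v$ of weight $m$. The coordinates on $\mathfrak v$ have weight at least $1$, so this polynomial has degree at most $m$. Thus $\lambda$ bounds $t\mapsto\phi(tX)$, which is therefore $\psi_X$.
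\end{proof}

\begin{proof}[Proof that \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)} $\Rightarrow$ \textup{(d)}]
Assume (a), and let $G_{sc}$ be the simply connected cover of $[G,G]$. Then $\Lie(G_{sc})\to\g$ is injective, and its image contains $\None$. The map $G_{sc}\to G$ preserves heights, so it commutes with $\exp$. The same is true of the inclusions of the simple factors of $G_{sc}$, and a product of $p$-short homomorphisms into different factors is $p$-short. So we may assume that $G$ is simple and simply connected.

If $p$ is good, the Springer isomorphism of \cite[Theorem 4.1]{So3} restricts to a map as in Lemma \ref{unique}. Hence $\exp$ is a morphism.

The remaining cases are $Sp_{2n}$ with $p=2$ and $G_2$ with $p=3$. Embed $G$ in $GL(V)$, where $V$ has dimension $2n$ or $7$. Let $\lambda$ be optimal for $X\ne0$, and choose the positive roots so that $\lambda$ is dominant. We claim that any two $\lambda$-weights of $V$ differ by less than $p$. Then the matrix $\psi_X(t)$ has degree less than $p$, so $\exp X=\sum_{j<p}X^j/j!$, and (b) follows.

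For $Sp_{2n}$ the largest difference is $\hgt(\lambda)$, so the claim is Theorem \ref{height}. For $G_2$, let $x$ and $y$ be the values of the short and long simple roots on $\lambda$, so that $3x+2y<3$. By Lemma \ref{bounds}(d), $\lambda$ is the point of least norm in a region defined by inequalities $\langle\beta,\lambda\rangle\ge1$, for certain positive roots $\beta$. So either $\lambda$ is half a coroot, or two positive roots take the value $1$ on it. This leaves
$$(x,y)\in\{(0,\tfrac12),\ (\tfrac12,0),\ (0,1),\ (\tfrac13,0)\}.$$
In each case the highest weight $2x+y$ of $V$ is at most $1$, which proves the claim.

Now assume (b). Since $\exp$ is an equivariant morphism, $C_G(X)\subseteq C_G(\exp X)$ as group schemes. Passing to Lie algebras, $[X,Y]=0$ implies $\Ad(\exp X)Y=Y$. By \eqref{central} we get (c). Finally, (c) implies (d) by Lemma \ref{commute}.
\end{proof}

\subsection{When $p$ is a torsion prime}
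Fix $T$, simple roots $\alpha_i$, and Chevalley generators $e_i,f_i$ with $h_i=[e_i,f_i]$. For a set $I$ of nodes of the Dynkin diagram, let $L_I$ be the standard Levi subgroup. Let $\lambda_I$ be half the sum of its positive coroots, and put $X_I=\sum_{i\in I}e_i\in\g(\lambda_I;1)$.

\begin{lemma}\label{obstruction}
Suppose that every component of $I$ has type $A_n$ with $n<p$, and that $X_I$ commutes with a non-zero element of $\g(\lambda_I;m)$ for some $m<0$. Then condition \textup{(d)} fails.
\end{lemma}

\begin{proof}
The Lie algebra of $L_I$ has no vectors of $\lambda_I$-weight $p$, so $X_I\in\None$. We first check that $\lambda_I$ is optimal for $X_I$. Let $\mu$ be optimal. By Lemma \ref{kempf}, $P(\mu)$ contains $Z(L_I)^0_{\red}$ and the image of $\lambda_I$. These generate a torus whose centralizer is $T$. So $T\subseteq P(\mu)$, and we may take $\mu\in Y(T)$. Then $\langle\alpha_i,\mu\rangle\ge1=\langle\alpha_i,\lambda_I\rangle$ for $i\in I$. Since $\lambda_I$ is a positive combination of these $\alpha_i^\vee$, we get $(\mu,\lambda_I)\ge(\lambda_I,\lambda_I)$. Hence $|\mu|\ge|\lambda_I|$.

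Replace the given element of negative weight by its last non-zero iterated $[p]$-th power. We obtain $Y\in\None$ that commutes with $X_I$ and does not lie in $\Lie(P(\lambda_I))$. If (d) held, then $Y$ would be the derivative of a homomorphism $\Ga\to G$ fixing $X_I$. By Lemma \ref{kempf} the image of this homomorphism would lie in $P(\lambda_I)$, a contradiction.
\end{proof}

\begin{proof}[Proof that \textup{(d)} $\Rightarrow$ \textup{(a)}]
Let $p$ be a torsion prime. We find a set $I$ as in Lemma \ref{obstruction}.

Suppose first that $p$ divides the order of the fundamental group of $[G,G]$. Then there are integers $0\le n_i<p$, not all zero, with $\sum n_i\alpha_i^\vee\in pX_*(T)$. Let $I=\{i\mid n_i\ne0\}$. The Cartan matrix of each component of $I$ has a null vector modulo $p$ with no zero entry. By inspection of the Cartan matrices, each component has type $A_{p-1}$. Moreover
$$\Big[X_I,\sum n_if_i\Big]=\sum n_ih_i=0,$$
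so the lemma applies with $m=-1$.

Otherwise the Dynkin diagram of $G$ contains one of the subdiagrams in the table below, which uses Bourbaki's numbering. Let $I$ be that subdiagram with the node $\beta$ removed.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & Subdiagram & $\beta$ & Type of $I$ & $\langle\beta,2\lambda_I\rangle$\\
\hline
$2$ & $G_2$ & $\alpha_2$ & $A_1$ & $-3$\\
$2$ & $B_3$ & $\alpha_2$ & $A_1+A_1$ & $-1-2$\\
$2$ & $D_4$ & $\alpha_2$ & $A_1+A_1+A_1$ & $-1-1-1$\\
$3$ & $F_4$ & $\alpha_2$ & $A_1+A_2$ & $-1-4$\\
$3$ & $E_6$ & $\alpha_4$ & $A_1+A_2+A_2$ & $-1-2-2$\\
$5$ & $E_8$ & $\alpha_5$ & $A_3+A_4$ & $-3-6$\\
\hline
\end{tabular}
\end{center}
In each row $\langle\beta,\lambda_I\rangle=\frac12-p$. Since $(\ad X_I)^p=0$, the last non-zero vector $(\ad X_I)^je_\beta$ has $j\le p-1$. It commutes with $X_I$, and its weight is at most $-\frac12$. So the lemma applies again.
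\end{proof}

The negative part of the centralizer in the last row has appeared before, in connection with maximal subalgebras of $E_8$ in characteristic $5$ \cite{Pr}.

\begin{example}
Let $G=PGL_2$ and $p=2$. Then $\None$ is a commutative subalgebra of dimension $2$. Our $\exp$ is the homeomorphism computed by Taylor in the appendix to \cite{So4}, whose formula involves a square root. Two non-trivial involutions commute only if they lie in a common Borel subgroup. So $\mathcal X_r(G)$ consists of the tuples in $\None$ that span at most a line, and $H^{\mathrm{ev}}(G_{(r)},\Bbbk)$ has Krull dimension $r+1$. The commuting variety of $\None$ is an affine space of dimension $2r$.
\end{example}

\end{document}
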